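# Optimal rates for interaction-dominant minimax problems, and cohypomonotonicity without a threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grimmer, Lu, Worah and Mirrokni proved that a damped proximal point method converges linearly on interaction-dominant nonconvex–nonconcave minimax problems. We improve both the rate and the hypothesis. We determine the deterministic gradient complexity of their class, at high accuracy, up to a universal constant. We show that linear convergence needs only a uniformly nonsingular Hessian, with no Lipschitz assumption on that Hessian. We also solve $\beta$-smooth, $\tau$-cohypomonotone minimax problems with $O(1/\varepsilon)$ gradients for every $\tau$, with or without constraints. Previous first-order guarantees required $\tau\beta<1$.

## 1. Setting and previous results

Let $L(x,y)$ be continuously differentiable on $\mathbb R^n\times\mathbb R^m$. Let $Z=X\times Y$ be nonempty, closed and convex, with normal cone $\mathcal N_Z$. Put
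$$z=(x,y),\qquad S=\operatorname{diag}(I,-I),\qquad F=S\nabla L,\qquad A=F+\mathcal N_Z .$$
As in [1], we seek a stationary point, meaning a zero of $A$. A *graph point* is a pair $(z,u)$ with $u\in A(z)$. Without constraints, $\|u\|=\|\nabla L(z)\|$. We write $\Delta z,\Delta u$ for the differences between two arbitrary graph points.

We use the following properties.

- $L$ is *$\beta$-smooth* if $\nabla L$ is $\beta$-Lipschitz.
- $L$ is *$\rho$-weakly convex–concave*, with $\rho\ge0$, if $F+\rho I$ is monotone. For $\beta$-smooth $L$ we may and do take $\rho\le\beta$.
- $A$ is *$\tau$-cohypomonotone* if $\langle\Delta u,\Delta z\rangle\ge-\tau\|\Delta u\|^2$.
- A twice differentiable, $\rho$-weakly convex–concave $L$ is *interaction dominant*, with parameters $\alpha>0$ and $\eta>\rho$, if everywhere
$$L_{xx}+L_{xy}(\eta I-L_{yy})^{-1}L_{yx}\succeq\alpha I,\qquad -L_{yy}+L_{yx}(\eta I+L_{xx})^{-1}L_{xy}\succeq\alpha I. \tag{ID}$$

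A *gradient call* is one evaluation of $\nabla L$ and one projection onto $Z$. A *proximal call* is one evaluation of $(I+A/\theta)^{-1}$ for a chosen $\theta>\rho$. All constants in $O(\cdot)$ are universal.

**Interaction dominance.** With its best damping, the main theorem of [1] (Theorem 3.1) reduces the distance to the solution by a factor $\varepsilon$ in
$$O\!\left(\Big(1+\frac\eta\alpha\Big)^2\max\Big\{1,\frac{\rho^2}{(\eta-\rho)^2}\Big\}\log\frac1\varepsilon\right) \tag{1}$$
proximal calls. Hajizadeh, Lu and Grimmer [2] proved linear convergence using gradients, under the extra condition $\beta^3<2\eta^3/(1+\eta/\alpha)$.

**Cohypomonotonicity.** Lee and Kim [3] showed that (ID) implies cohypomonotonicity with $\tau=1/\eta$. They obtained complexity of order $1/\varepsilon$ for $\tau\beta<1/2$; see [4] for constraints.

The widest range I know for gradient methods is $\tau\beta<1$, due to Alacaoglu, Kim and Wright [5]. Their bound has a logarithmic factor and diverges as $\tau\beta\to1$. They record a conjecture, originating in work on the weaker "weak Minty" condition, that first-order methods cannot go beyond $\tau=1/\beta$. Exact resolvent methods allow larger $\tau$ (see [6]), but once $\tau\rho\ge1$ their subproblems need not be convex–concave.

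**Nonsingular Hessians.** Suppose the Hessian has singular values in $[\sigma,\beta]$. Abernethy, Lai and Wibisono [7] obtain the contraction factor $1-\sigma^2/(\beta^2+L_1L_3)$ using Hessian–vector products. Here $L_1$ bounds the gradient and $L_3$ is a Lipschitz constant of the Hessian.

Li and Fukushima [8] use finite differences of gradients with a line search, and prove asymptotic convergence results. Dong, Yao and Zhang [9] obtain complexity $\widetilde O(\varepsilon^{-2})$ under a local inverse-Lipschitz condition on $\nabla_yL$ and a compactness assumption.

## 2. New results

Throughout, $0<\varepsilon\le1/2$.

**Theorem A (optimal rate under interaction dominance).** Let the problem be unconstrained and satisfy (ID). Put
$$\mu=\begin{cases}\alpha,&\alpha\le\eta,\\ \sqrt{\alpha(\eta-\rho)+\eta\rho},&\alpha>\eta.\end{cases}$$
The unique stationary point $z^*$ satisfies $\|z-z^*\|\le\|\nabla L(z)\|/\mu$ for all $z$. Consider the task of finding $z$ with $\|\nabla L(z)\|\le\varepsilon\|\nabla L(z_0)\|$.

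1. Given $\nabla L(z_0)$, it can be done with $O\big((1+\rho/\alpha)\log\frac1\varepsilon\big)$ proximal calls.
2. If $L$ is $\beta$-smooth, it can be done with $O\big(\frac\beta\mu\log\frac1\varepsilon\big)$ gradient calls.
3. If $\beta\ge2\mu$ and $\varepsilon\le(\mu/\beta)^4$, every deterministic method that does it for all such $\beta$-smooth problems, in all dimensions, needs at least $\frac{\beta}{24\mu}\log\frac1\varepsilon$ evaluations of $(L,\nabla L)$ in the worst case.

Compared with (1), part 1 removes the square and all dependence on the gap $\eta-\rho$. Part 2 needs none of the restrictions of [2,5]. For $\alpha\le\eta$, it says that interaction-dominant problems are as easy as $\alpha$-strongly convex–concave ones.

When $\eta\ge2\rho$, such bounds are within reach of known tools up to logarithms, by restarting a scheme like that of [5]. The main difficulty is uniformity as $\eta\downarrow\rho$. For example, the function $-\frac\rho2x^2+axy+\frac\rho2y^2$ from [1] satisfies (ID) only if $\eta-\rho<a^2/\rho$. As $a\to0$, the bound (1) grows at least like $(\rho/a)^4$. Ours stays bounded, on taking $\alpha=\rho$ and $\eta=\rho+a^2/(2\rho)$.

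**Theorem B (nondegeneracy is enough).** Let $L$ be $\beta$-smooth, and suppose that for some $\sigma>0$,
$$\|\nabla L(z)-\nabla L(z')\|\ge\sigma\|z-z'\|\quad\text{for all }z,z'. \tag{ND}$$
Then the iteration
$$z_{k+1}=z_k-\frac1{2\beta}\Big[\nabla L\Big(z_k+\frac1{2\beta}\nabla L(z_k)\Big)-\nabla L(z_k)\Big]$$
converges to the unique zero of $\nabla L$, and
$$\|\nabla L(z_k)\|^2\le3\Big(1-\frac{\sigma^2}{12\beta^2}\Big)^k\|\nabla L(z_0)\|^2 .$$

For $L\in C^2$, Hadamard's global inverse theorem shows that (ND) holds exactly when all Hessian eigenvalues have modulus at least $\sigma$. So Theorem B removes both the term $L_1L_3$ and the second-order oracle from [7].

Condition (ID) implies (ND), as shown in Section 6, and the converse fails. Take $L=f(x)+axy-g(y)$, where $f''$ and $g''$ both have range $[-\rho,b]$ with $\rho,b>0$. The Hessian determinant is $-(f''g''+a^2)$, so (ND) holds when $a^2>\rho b$. In contrast, (ID) requires $a^2>\rho(\rho+b)$.

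Condition (ND) is also necessary in the following sense. Suppose each tilt $L-\langle c,\cdot\rangle$ has a unique stationary point, and a method started at any $z_0$ converges to it along a path of length at most $C\|\nabla L(z_0)-c\|$. Taking $c=\nabla L(z')$ gives (ND) with $\sigma=1/C$. Tilts do not change the Hessian, so every Hessian condition that yields such a guarantee implies (ND).

**Theorem C (no cohypomonotonicity threshold).** Let $L$ be $\rho$-weakly convex–concave. Let $A=F+\mathcal N_Z$ have a zero and be $\tau$-cohypomonotone, for any $\tau>0$. Start from a graph point $(z_0,u_0)$.

1. Given $D\ge\operatorname{dist}(z_0,A^{-1}(0))$, one can find a graph point with $\|u\|\le\varepsilon$ in $O\big(\frac D{\tau\varepsilon}+\log(2+\frac{\|u_0\|}\varepsilon)\big)$ steps.
2. If $\|u\|\ge\mu\operatorname{dist}(z,A^{-1}(0))$ at all graph points, for some $\mu>0$, one can find a graph point with $\|u\|\le\varepsilon\|u_0\|$ in $O\big((1+\frac1{\tau\mu})\log\frac1\varepsilon\big)$ steps.

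Each step costs $O((1+\tau\rho)^2)$ proximal calls. If $L$ is $\beta$-smooth, a step can instead be made with $O((1+\tau\rho)(1+\tau\beta))$ gradient calls.

In particular, for every $\tau\ge1/\beta$, the gradient complexity in part 1 is
$$O\!\left(\frac{\tau\beta^2D}{\varepsilon}+\tau^2\beta^2\log\Big(2+\frac{\|u_0\|}\varepsilon\Big)\right).$$
The order $1/\varepsilon$ is optimal even for convex–concave problems [11]. For cohypomonotone minimax problems, therefore, the barrier at $\tau\beta=1$ does not exist.

Taking $\tau=1/\sigma$ and $\mu=\sigma$ in part 2 also gives a version of Theorem B without smoothness: under (ND), $O((1+\rho/\sigma)^2\log\frac1\varepsilon)$ proximal calls suffice.

For general operators the barrier is real.

**Proposition D.** For every deterministic method making at most $n-2$ operator evaluations on $\mathbb R^n$, there is an invertible affine, $\beta$-Lipschitz, $1/\beta$-cohypomonotone operator $F$ on which its output satisfies $\|F(z)\|\ge\|F(0)\|=1$.

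This is a version of the classical stagnation example for GMRES. It shows that Theorem C must use the fact that $SF$ is a gradient. A constant-factor separation between minimax problems and operator equations is known for convex–concave quadratics [10].

**What is not claimed.** I do not prove that the factor $(\beta/\sigma)^2$ in Theorem B, or the growth in $\tau$ in Theorem C, is optimal. The weak Minty condition is not covered. The universal constants are not optimized.

## 3. A merit function, and the proof of Theorem B

Let $f$ be $1$-smooth, with $G=\nabla f$. Define
$$\Phi(w)=f\big(w+\tfrac12G(w)\big)-f(w)-\tfrac14\|G(w)\|^2,\qquad d(w)=G\big(w+\tfrac12G(w)\big)-G(w).$$

The direction $d$ is the finite difference used in [8]. The function $\Phi$ is an explicit analogue of the Moreau-envelope gaps in [1, §5] and [9]; the latter paper also combines its gap with an inverse-Lipschitz condition. We never compare $d$ with a Hessian–vector product, so no regularity of the Hessian is needed.

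**Lemma 1.** For all $w$ and $r$,
$$\tfrac18\|G(w)\|^2\le\Phi(w)\le\tfrac38\|G(w)\|^2, \tag{2}$$
$$\Phi\big(w-\tfrac12(d(w)+r)\big)\le\Phi(w)-\tfrac18\|d(w)\|^2+\tfrac38\|r\|^2. \tag{3}$$
If also $\|G(w)-G(w')\|\ge\|w-w'\|/\kappa$ for all $w,w'$, then
$$\|d(w)\|^2\ge\frac{2}{3\kappa^2}\Phi(w). \tag{4}$$

*Proof.* Smoothness gives
$$|f(w+h)-f(w)-\langle G(w),h\rangle|\le\tfrac12\|h\|^2 .$$
Taking $h=G(w)/2$ proves (2).

For general $h$, put $e=G(w+h)-G(w)$ and $d=d(w)$, so that $\|e\|\le\|h\|$. Apply the upper smoothness bound at $w+G(w)/2$ with increment $h+e/2$. Apply the lower bound at $w$ with increment $h$. Expanding $\|G(w)+e\|^2$, we get
$$\begin{aligned}\Phi(w+h)-\Phi(w)&\le\langle d,h+\tfrac12e\rangle+\tfrac12\|h+\tfrac12e\|^2+\tfrac12\|h\|^2-\tfrac14\|e\|^2\\&=\langle d+h,h\rangle+\tfrac12\langle d+h,e\rangle-\tfrac18\|e\|^2\\&\le\langle d+h,h\rangle+\tfrac14\big(\|d+h\|^2+\|h\|^2\big).\end{aligned}$$
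For $h=-(d+r)/2$, the last line equals
$$-\tfrac14(\|d\|^2-\|r\|^2)+\tfrac18(\|d\|^2+\|r\|^2).$$
This proves (3). Finally, $\|d\|\ge\|G(w)\|/(2\kappa)$ and (2) give (4). ∎

*Proof of Theorem B.* Take $f=L/\beta$ and $\kappa=\beta/\sigma$. The iteration is $z_{k+1}=z_k-d(z_k)/2$. By (3) and (4),
$$\Phi(z_{k+1})\le\Big(1-\frac1{12\kappa^2}\Big)\Phi(z_k),$$
and (2) gives the stated bound. The step lengths are at most $\|G(z_k)\|/4$, so they are summable. Hence $z_k$ converges to a zero of $G$, which is unique by (ND). ∎

## 4. An outer method that tolerates constant relative error

In this section, $A$ is any $\tau$-cohypomonotone operator with closed graph. To a graph point attach
$$\zeta=z+2\tau u,\qquad v=\tau u .$$
A *steering step* takes a graph point and a target $p$. It returns a graph point whose coordinate $\zeta'$ satisfies
$$\|\zeta'-p\|\le\tfrac15\|\zeta-p\|.$$
These are the steps counted in Theorem C.

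The next lemma combines an extragradient correction in the style of [12] with recursive regularization [13]. It needs only constant accuracy in each step, which is why our bounds have no extra logarithms.

**Lemma 2.** Suppose steering steps are available, and let $N=2^T\ge2$. From any graph point $(z_0,u_0)$, at most $48N$ steering steps produce a graph point with
$$\tau\|u\|\le\frac3N\|z_0+2\tau u_0-z^*\|\qquad\text{for every }z^*\in A^{-1}(0).$$

*Proof.* Cohypomonotonicity says $\langle\Delta v,\Delta\zeta\rangle\ge\|\Delta v\|^2$. Thus $v$ is a monotone, $1$-Lipschitz function of $\zeta$, with $v(z^*)=0$. It is defined everywhere: repeated steering toward $p$ makes $\zeta\to p$ and makes $v$ a Cauchy sequence, and the graph is closed.

*One stage.* Let $R(\zeta)=v(\zeta)+\lambda(\zeta-a)$ for some vector $a$ and some $0<\lambda\le1/2$. This map is continuous and strongly monotone, so it has a unique zero $\bar\zeta$. Since $\|\Delta R\|^2\le2\|\Delta v\|^2+2\lambda^2\|\Delta\zeta\|^2$,
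$$\langle\Delta R,\Delta\zeta\rangle\ge\tfrac12\|\Delta R\|^2+\tfrac\lambda2\|\Delta\zeta\|^2 .$$

Maintain a vector $p$ and a graph point with coordinate $\zeta$. One iteration sets $p'=p-R(\zeta)/2$ and steers toward $p'$. Write $e=\zeta-p$ and $R=R(\zeta)$. Using $\langle R,e\rangle\le\frac18\|R\|^2+2\|e\|^2$, we have
$$\begin{aligned}\|p'-\bar\zeta\|^2&=\|p-\bar\zeta\|^2-\langle R,\zeta-\bar\zeta\rangle+\langle R,e\rangle+\tfrac14\|R\|^2\\&\le\|p-\bar\zeta\|^2-\tfrac\lambda2\|\zeta-\bar\zeta\|^2-\tfrac18\|R\|^2+2\|e\|^2 .\end{aligned}$$
The steering step gives
$$4\|e'\|^2\le\tfrac4{25}\|e+\tfrac12R\|^2\le\tfrac8{25}\|e\|^2+\tfrac2{25}\|R\|^2 .$$
Let $E=\|p-\bar\zeta\|^2+4\|e\|^2$. Then $E\le2\|\zeta-\bar\zeta\|^2+6\|e\|^2$. Adding the two bounds gives
$$E'\le E-\tfrac\lambda2\|\zeta-\bar\zeta\|^2-\|e\|^2\le(1-\lambda/4)E. \tag{5}$$

*All stages.* Put $p_0=\zeta_0$, $R_0=v$, $\bar\zeta_0=z^*$ and $D_0=\|\zeta_0-z^*\|$. For $j=1,\dots,T$, define
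$$\lambda_j=\frac{2^j}{4N},\qquad R_j(\zeta)=R_{j-1}(\zeta)+\lambda_j(\zeta-p_{j-1}).$$
Run $12/\lambda_j$ iterations for $R_j$, starting from $(p_{j-1},\zeta_{j-1})$, and call the result $(p_j,\zeta_j)$. The total number of iterations is at most $48N$.

Each $R_j$ has the form above, with $\lambda=\lambda_1+\dots+\lambda_j\in[\lambda_j,1/2]$. By (5), each stage divides its $E$ by at least $16$.

Let $\bar\zeta_j$ be the zero of $R_j$. Monotonicity of $R_{j-1}$ gives $\langle p_{j-1}-\bar\zeta_j,\bar\zeta_j-\bar\zeta_{j-1}\rangle\ge0$, so
$$\|p_{j-1}-\bar\zeta_j\|^2+\|\bar\zeta_j-\bar\zeta_{j-1}\|^2\le\|p_{j-1}-\bar\zeta_{j-1}\|^2. \tag{6}$$
Changing stages therefore does not increase $E$. By induction,
$$\|p_j-\bar\zeta_j\|^2+4\|\zeta_j-p_j\|^2\le16^{-j}D_0^2 .$$
Both norms on the left of (6) are thus at most $4^{1-j}D_0$. Summing a geometric series gives $\|\bar\zeta_T-p_{j-1}\|\le\frac43\,4^{1-j}D_0$. Since $R_T(\bar\zeta_T)=0$,
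$$\|v(\bar\zeta_T)\|\le\sum_{j=1}^T\lambda_j\|\bar\zeta_T-p_{j-1}\|\le\frac{4D_0}{3N}.$$
Finally, $\|\zeta_T-\bar\zeta_T\|\le\frac32\,4^{-T}D_0\le D_0/N$, and $v$ is $1$-Lipschitz. Hence $\|v(\zeta_T)\|\le3D_0/N$. ∎

We also need a known fact about monotone problems [4,11]. It follows from Lemma 2 and Tseng's forward–backward–forward step [14].

**Lemma 3.** Let $H$ be monotone and $\ell$-Lipschitz, and let $\bar z$ be a zero of $H+\mathcal N_Z$. From any $\tilde z$ and for any $N\ge1$, $O(N)$ evaluations and projections produce $z$ and $h\in H(z)+\mathcal N_Z(z)$ with $\|h\|\le\ell\|\tilde z-\bar z\|/N$.

*Proof.* Put $\gamma=2\tau=1/(5\ell)$. Given $z$ and $p$, set
$$z'=\Pi_Z(p-\gamma H(z)),\qquad u'=H(z')-H(z)+(p-z')/\gamma .$$
This is a graph point of $H+\mathcal N_Z$, and
$$\|\zeta'-p\|=\gamma\|H(z')-H(z)\|\le\tfrac15\|z'-z\|.$$
If $(z,u)$ is a graph point, then $z=\Pi_Z(\zeta-\gamma H(z))$, so $\|z'-z\|\le\|p-\zeta\|$. The formula is therefore a steering step.

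To initialize, apply the formula with $z=p=\tilde z$. Since $\bar z=\Pi_Z(\bar z-\gamma H(\bar z))$, we have $\|z'-\bar z\|\le\frac65\|\tilde z-\bar z\|$. Hence $\|\zeta'-\bar z\|\le2\|\tilde z-\bar z\|$. Now apply Lemma 2 with the least power of two that is at least $60N$. ∎

## 5. Steering in minimax problems, and the proof of Theorem C

Steering asks for an approximate proximal step that may be so long that its subproblem is not convex–concave. That subproblem is still nondegenerate, so we can apply Lemma 1 to its saddle envelope.

**Lemma 4.** Under the hypotheses of Theorem C, let $K=1+\tau\rho$. A steering step can be made with $O(K^2)$ proximal calls. For $\beta$-smooth $L$, it can be made with $O(K(1+\tau\beta))$ gradient calls.

*Proof.* Divide $L$ by $2(\rho+1/\tau)$ and rescale the parameters accordingly. This preserves $\tau\rho$, $\tau\beta$ and $\zeta$. We may thus assume
$$\rho+1/\tau=1/2,\qquad\text{so that}\qquad\tau=2K .$$

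*Step 1: the subproblem is nondegenerate.* Let $B(z)=A(z)+(z-p)/(2\tau)$. Graph points $(z,u)$ of $A$ correspond to graph points $(z,b)$ of $B$, with $b=(\zeta-p)/(2\tau)$. Our task is to divide $\|b\|$ by $5$. Cohypomonotonicity gives
$$4\tau^2\|\Delta b\|^2=\|\Delta z\|^2+4\tau\big(\langle\Delta u,\Delta z\rangle+\tau\|\Delta u\|^2\big)\ge\|\Delta z\|^2. \tag{7}$$
Weak convexity–concavity gives
$$\langle\Delta b,\Delta z\rangle\ge-\tfrac12\|\Delta z\|^2. \tag{8}$$

The operator $I+B$ is the sum of $\mathcal N_Z$ and a continuous, $\frac12$-strongly monotone map. So $J=(I+B)^{-1}$ is defined everywhere and is $2$-Lipschitz. The graph of $B$ is parametrized by $w=z+b$, with $z=J(w)$.

Define $G(w)=S(w-J(w))=Sb$. By (8), $\|\Delta w\|\ge\|\Delta b\|$. By (7), $\|\Delta w\|\le(1+2\tau)\|\Delta b\|$. Thus
$$\kappa^{-1}\|\Delta w\|\le\|\Delta G\|\le\|\Delta w\|,\qquad\kappa=1+2\tau\le5K. \tag{9}$$

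*Step 2: $G$ is a gradient.* This is the envelope formula of [1]; we prove it here to cover constraints. Put
$$M(z;w)=L(z)+\tfrac1{4\tau}\langle z-p,S(z-p)\rangle+\tfrac12\langle z-w,S(z-w)\rangle .$$
This is strongly convex–concave in $z$, and its saddle point on $Z$ is $J(w)$. Let $f(w)=M(J(w);w)$. If $J(w)=(x,y)$ and $J(w')=(x',y')$, the saddle inequalities give
$$M(x',y;w')-M(x',y;w)\le f(w')-f(w)\le M(x,y';w')-M(x,y';w).$$
Since $J$ is Lipschitz, both outer expressions equal $\langle G(w),w'-w\rangle+O(\|w'-w\|^2)$. Hence $\nabla f=G$.

*Step 3: proximal calls.* Evaluating $J$ is one proximal call, with parameter $1+1/(2\tau)>\rho$. Apply Theorem B to $f$, starting at $w_0=z+b$ for the given graph point. By (9), $O(K^2)$ iterations divide $\|G\|=\|b\|$ by $5$.

*Step 4: gradient calls.* Call $w$ *known* if we hold the graph point $(z,b)$ of $B$ with $z+b=w$. At a known point we have $G(w)$ exactly.

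From a known $w$ and any target $t$, we can reach a known $w'$ with
$$\|w'-t\|\le\tfrac1{10}\|w-t\|$$
using $O(1+\beta)$ gradient calls. We call this a *move toward $t$*. To make it, apply Lemma 3 to
$$H(z)=F(z)+(z-p)/(2\tau)+z-t,$$
starting from $J(w)$, with $\ell=\beta+2$ and $N=20\ell$. The zero of $H+\mathcal N_Z$ is $J(t)$, and $\|J(w)-J(t)\|\le2\|w-t\|$. So the output $(z,h)$ satisfies $\|h\|\le\|w-t\|/10$. Then $(z,\,t+h-z)$ is a graph point of $B$, and $w'=t+h$ is known.

Maintain two known points $w_k$ and $s_k$, starting with $s_0=w_0$. Put $t_k=w_k+G(w_k)/2$. One iteration consists of two moves:

- move from $w_k$ toward $w_k-\frac12\big(G(s_k)-G(w_k)\big)$ to obtain $w_{k+1}$;
- move from $s_k$ toward $t_{k+1}$ to obtain $s_{k+1}$.

Let $\delta_k=\|s_k-t_k\|$ and $d_k=d(w_k)$. The vector $G(s_k)-G(w_k)$ is within $\delta_k$ of $d_k$. Therefore
$$w_{k+1}=w_k-\tfrac12(d_k+r_k),\qquad\|r_k\|\le1.1\,\delta_k+0.1\,\|d_k\| .$$
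It follows that $\|t_{k+1}-t_k\|\le\frac32\|w_{k+1}-w_k\|\le\|d_k\|+\delta_k$, and so
$$\delta_{k+1}\le0.2\,\delta_k+0.1\,\|d_k\| .$$
Squaring these bounds gives
$$\tfrac38\|r_k\|^2+2\delta_{k+1}^2\le1.1\,\delta_k^2+0.05\,\|d_k\|^2 .$$

Set $V_k=\Phi(w_k)+2\delta_k^2$. By (3) and (4),
$$V_{k+1}\le V_k-\tfrac1{16}\|d_k\|^2-\tfrac12\delta_k^2\le\Big(1-\frac1{24\kappa^2}\Big)V_k .$$
By (2), $V_0\le\|G(w_0)\|^2$ and $\|G(w_k)\|^2\le8V_k$. So $\lceil128\kappa^2\rceil$ iterations divide $\|G\|$ by $5$.

Using $\tau=2K$ and $\rho\le\beta$, the total cost is
$$O(K^2(1+\beta))=O(K(K+\tau\beta))=O(K(1+\tau\beta)).\qquad∎$$

*Proof of Theorem C.* The graph of $A$ is closed, and Lemma 4 supplies steering steps at the stated cost.

For part 1, first steer toward $p=z_0$ until $\|\zeta-z_0\|\le\tau\varepsilon$. Initially this distance is $2\tau\|u_0\|$, so $O(\log(2+\|u_0\|/\varepsilon))$ steps suffice. Then apply Lemma 2 with the least power of two $N\ge3(1+D/(\tau\varepsilon))$.

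For part 2, Lemma 2 with the nearest zero gives
$$\|u\|\le\frac3N\Big(2+\frac1{\tau\mu}\Big)\|u_0\| .$$
Thus $O(1+1/(\tau\mu))$ steps halve the residual. Repeat $\lceil\log_2(1/\varepsilon)\rceil$ times. ∎

## 6. The upper bounds in Theorem A

We first turn (ID) into a two-point inequality, using the Schur-complement computation of [1].

The map $F+\eta I$ is differentiable and strongly monotone. It therefore has a global differentiable inverse, with derivative $P=(\eta I+F')^{-1}$.

Since $S(\eta I+F')$ is symmetric, so is $PS$. Hence the symmetric part of $P$ is block diagonal. By block inversion, its two blocks are the inverses of $\eta I$ plus the two matrices in (ID). They are therefore at most $(\eta+\alpha)^{-1}I$.

The mean value theorem, applied to the inverse map along a segment, gives
$$(\eta+\alpha)\langle\Delta z,\Delta u+\eta\Delta z\rangle\le\|\Delta u+\eta\Delta z\|^2 .$$
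Equivalently,
$$\|\Delta u\|^2+\eta\langle\Delta u,\Delta z\rangle\ge\alpha\big(\langle\Delta u,\Delta z\rangle+\eta\|\Delta z\|^2\big). \tag{10}$$

*Case $\alpha\le\eta$.* The right side of (10) is nonnegative because $\eta>\rho$. So $F$ is $1/\eta$-cohypomonotone. Applying Cauchy–Schwarz in (10) also gives
$$(\|\Delta u\|-\alpha\|\Delta z\|)(\|\Delta u\|+\eta\|\Delta z\|)\ge0,$$
so $\|\Delta u\|\ge\mu\|\Delta z\|$.

*Case $\alpha>\eta$.* Insert $\langle\Delta u,\Delta z\rangle\ge-\rho\|\Delta z\|^2$ into (10). This gives
$$\|\Delta u\|^2\ge\big(\alpha\eta-(\alpha-\eta)\rho\big)\|\Delta z\|^2=\mu^2\|\Delta z\|^2 .$$
By Cauchy–Schwarz, $F$ is $1/\mu$-cohypomonotone. In this case $\mu>\eta>\rho$.

In both cases (ND) holds with $\sigma=\mu$, and $F$ is $\tau$-cohypomonotone for
$$\tau=1/\max\{\rho,\mu\}.$$
By (ND), $F$ is injective with closed image. The image is also open, by invariance of domain. So $F$ has exactly one zero, and the stated distance bound holds.

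Apply Theorem C(2). Since $\tau\rho\le1$, a step costs $O(1)$ proximal calls. Also $1/(\tau\mu)\le1+\rho/\alpha$ in both cases. This proves part 1.

If $L$ is $\beta$-smooth, then $\tau\beta\ge1\ge\tau\mu$. Hence
$$(1+\tau\beta)\Big(1+\frac1{\tau\mu}\Big)\le\frac{4\beta}\mu,$$
which proves part 2. ∎

## 7. Lower bounds

*Proof of Theorem A(3).* We adapt the classical tridiagonal construction [15,16]. Put $\lambda=\alpha$ if $\alpha\le\eta$, and $\lambda=-\rho$ otherwise. Then $|\lambda|\le\mu$.

Let $W$ be the $n\times n$ tridiagonal matrix with diagonal entries $(\beta^2+\mu^2)/2$ and off-diagonal entries $-(\beta^2-\mu^2)/4$. Its spectrum lies in $(\mu^2,\beta^2)$. Write $W-\lambda^2I=C^\top C$ with $C$ upper bidiagonal, and define
$$L(x,y)=\tfrac\lambda2\|x\|^2+\langle y,Cx\rangle-\tfrac\lambda2\|y\|^2-x_1 .$$

The square of the Hessian is $\operatorname{diag}(W,\;CC^\top+\lambda^2I)$, so the Hessian has singular values in $[\mu,\beta]$. The function is $\rho$-weakly convex–concave. Both matrices in (ID) are at least
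$$\Big(\lambda+\frac{\mu^2-\lambda^2}{\eta+\lambda}\Big)I=\alpha I .$$
Thus $L$ is in the class. Take $z_0=0$, so that $\|\nabla L(z_0)\|=1$.

The stationary point is $z^*=(\lambda\xi,C\xi)$, where $\xi=W^{-1}e_1$. Solving the three-term recurrence gives
$$\xi_i=\frac4{\beta^2-\mu^2}\cdot\frac{q^i-q^{2n+2-i}}{1-q^{2n+2}},\qquad q=\frac{\beta-\mu}{\beta+\mu}.$$

Suppose $x$ and $y$ vanish beyond coordinate $k$. Let $C_{>k}$ be the trailing principal block of $C$. Since $C$ is upper triangular, $(C\xi)_{>k}=C_{>k}\xi_{>k}$, and $C_{>k}^{-1}$ is a block of $C^{-1}$. So the singular values of $C_{>k}$ are at least $\sqrt{\mu^2-\lambda^2}$. Therefore
$$\|\nabla L(z)\|\ge\mu\|z-z^*\|\ge\mu^2\|\xi_{>k}\|\ge\mu^2\xi_{k+1}.$$
As $n\to\infty$, the last quantity tends to $4\mu^2q^k/(\beta+\mu)^2$. For fixed $k$ and large $n$, we conclude that
$$\|\nabla L(z)\|\ge(\mu/\beta)^2q^k. \tag{11}$$

The class contains $L(U^\top x,V^\top y)$ for all orthogonal $U,V$. We choose their columns adaptively. At query $i$, choose column $2i-1$ of each matrix so that the corresponding block of the query lies in the span of the first $2i-1$ columns. Then choose column $2i$ to be any further orthonormal vector.

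Because $C$ is bidiagonal, the answer depends only on the columns chosen so far. After $N$ queries, one more column accommodates the output. So (11) applies to the output with $k=2N+1$.

Success with $\varepsilon\le(\mu/\beta)^4$ forces $q^{2N+1}\le\sqrt\varepsilon\le1/4$. Since $q\ge1/3$, we have $N\ge1$. Since $\log(1/q)\le4\mu/\beta$,
$$3N\ge2N+1\ge\frac\beta{8\mu}\log\frac1\varepsilon.\qquad∎$$

*Proof of Proposition D.* Let $F(z)=\beta Qz-e_1$ with $Q$ orthogonal. Then $\|\Delta F\|=\beta\|\Delta z\|$, so $F$ is $\beta$-Lipschitz and $1/\beta$-cohypomonotone.

The queries and the output span a space of dimension at most $n-1$. As they arrive, define $Q$ on their span as an isometry into $e_1^\perp$. At the end, extend $Q$ to an orthogonal matrix. The output satisfies $\langle F(z),e_1\rangle=-1$. ∎
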